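\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}

\begin{document}

\title{Frugal chromatic numbers of planar graphs\\ with large maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper vertex coloring is \(k\)-frugal if no color appears more than \(k\) times in the neighborhood of a vertex. The least number of colors in such a coloring of \(G\) is denoted by \(\chi_k(G)\). In 2007, Amini, Esperet, and van den Heuvel conjectured that a planar graph \(G\) of maximum degree \(\Delta\ge\max\{2k,8\}\) satisfies \(\chi_k(G)\le\lfloor(\Delta-1)/k\rfloor+3\) for even \(k\) and \(\chi_k(G)\le\lfloor(3\Delta-2)/(3k-1)\rfloor+3\) for odd \(k\). In this paper, we prove their bound for every odd \(k\ge3\) and all sufficiently large \(\Delta\). In fact, we show that the exact maximum is \(\lfloor(3\Delta-2)/(3k-1)\rfloor+2\). For even \(k\), we show that the conjecture is false: it fails for \(k=2\) and for \(k=4\) whenever \(\Delta\) is a sufficiently large multiple of \(k\).
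\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple. Multigraphs may have parallel edges but no loops. We write \(\Delta(H)\) for the maximum degree of a multigraph \(H\), and \(\chi'(H)\) for its chromatic index. For a set \(P\) of vertices of a graph, \(N[P]\) consists of \(P\) and all neighbors of its vertices. The set \(\{1,\ldots,p\}\) is denoted by \([p]\).

A proper vertex coloring of a graph \(G\) is \(k\)-frugal if every vertex has at most \(k\) neighbors of each color. The \(k\)-frugal chromatic number \(\chi_k(G)\) is the least number of colors in such a coloring. The notion is due to Hind, Molloy, and Reed~\cite{HMR}. For \(k=1\) it is the chromatic number of the square of \(G\), and Wegner~\cite{Wegner} conjectured that \(\chi_1(G)\le\lfloor3\Delta/2\rfloor+1\) for planar graphs of maximum degree \(\Delta\ge8\). Molloy and Salavatipour~\cite{MS} obtained the bound \(5\Delta/3+O(1)\), and Havet, van den Heuvel, McDiarmid, and Reed~\cite{HHMR} obtained \((3/2+o(1))\Delta\). A recent preprint~\cite{WegnerLarge} proves Wegner's conjecture for sufficiently large \(\Delta\). For general \(k\), Amini, Esperet, and van den Heuvel proposed the following bounds.

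\begin{conjecture}[\cite{AEH}]
Let \(k\ge1\), and let \(G\) be a planar graph of maximum degree \(\Delta\ge\max\{2k,8\}\). Then
\[
 \chi_k(G)\le
 \begin{cases}
 \left\lfloor\frac{\Delta-1}{k}\right\rfloor+3,&\text{if \(k\) is even},\\[1ex]
 \left\lfloor\frac{3\Delta-2}{3k-1}\right\rfloor+3,&\text{if \(k\) is odd}.
 \end{cases}
\]
\end{conjecture}

They deduced \(\chi_k(G)\le(3+o(1))\Delta/(2k)\) for fixed \(k\) from~\cite{HHMR}, and they proved the bound \(\lfloor(\Delta-1)/k\rfloor+3\) for outerplanar graphs when \(k\ge2\). Bre\v{s}ar, Holub, Jakovac, and Melicharov\'a~\cite{BHJM} studied frugal colorings of planar graphs of maximum degree four and five. For odd \(k\ge3\) and large \(\Delta\), we prove the conjecture and find the exact extremal value.

\begin{theorem}\label{thm:odd}
For every odd \(k\ge3\) there is a \(\Delta_0\) such that, for all \(\Delta\ge\Delta_0\), the maximum of \(\chi_k(G)\) over all planar graphs \(G\) of maximum degree \(\Delta\) equals
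\[
 \left\lfloor\frac{3\Delta-2}{3k-1}\right\rfloor+2
 =\left\lceil\frac{3\Delta-1}{3k-1}\right\rceil+1.
\]
\end{theorem}

Thus the conjectured bound for odd \(k\), described as best possible in~\cite{AEH}, can be lowered by one. At \(k=1\) our formula is Wegner's bound. It also exceeds by exactly one the sharp bound of Aboulker, Aubian, and Huang~\cite{AAH} for edge-colorings of multigraphs with at most \(k\) edges of each color at a vertex.

The even case of the conjecture is false. This includes the value \(k=4\), which was proposed in~\cite{AEH} as a route to Wegner's bound up to an additive constant.

\begin{theorem}\label{thm:even}
Let \(k\in\{2,4\}\), and let \(\Delta\ge2500\) be a multiple of \(k\). There is a planar graph \(G\) of maximum degree \(\Delta\) with
\(\chi_k(G)\ge\left\lfloor\frac{\Delta-1}{k}\right\rfloor+4\).
\end{theorem}

We do not decide the conjectured inequality for even \(k\ge6\), or for odd \(k\) and \(\Delta<\Delta_0\).

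The proof of Theorem~\ref{thm:odd} starts from the method by which Zhao, Mao, and Zhou~\cite{ZMZ} determined list Ramsey numbers of stars. They orient the host graph and cut the out-edges and in-edges of each vertex into blocks. The blocks are the vertices of a bipartite graph, and Galvin's theorem~\cite{Galvin} colors it so that no large monochromatic star arises. Earlier forms of this splitting are due to Hilton, Stirling, and Slivnik~\cite{HSS}; see also~\cite{AEH}. We apply it to a multigraph whose edges are vertices of \(G\). The split multigraph need not be planar, and it records only some of the constraints in \(G\). Lemma~\ref{lem:repair} restores the others. Triples of vertices that are nearly extremal leave no color to spare, and their common neighbors are colored separately by an exact count.

The passage from colorings of squares to edge-colorings of multigraphs comes from~\cite{HHMR,AEH2}. Dvo\v{r}\'ak and Esperet~\cite{DE} used the theory of sparse graph classes for distance-two colorings. We do not use the result of~\cite{WegnerLarge}.

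\section{Edge-colorings of split multigraphs}
We need three known results in this section.

\begin{theorem}[K\H{o}nig~\cite{Konig}]\label{thm:konig}
Every bipartite multigraph \(H\) has \(\chi'(H)=\Delta(H)\).
\end{theorem}

\begin{theorem}[Goldberg~\cite{Goldberg}, Andersen~\cite{Andersen}]\label{thm:goldberg}
If any three vertices of a multigraph \(H\) span at most \(t\) edges, and \(H\) has at least three vertices, then \(\chi'(H)\le\max\{\frac54\Delta(H)+1,\,t\}\).
\end{theorem}

\noindent
Theorem~\ref{thm:goldberg} is also an immediate consequence of the Goldberg--Seymour theorem~\cite{CJZ}.

\begin{theorem}[Baranyai~\cite{Baranyai}]\label{thm:baranyai}
The entries of a real matrix can be rounded to integers so that every entry, every row sum, and every column sum changes by less than \(1\).
\end{theorem}

A \(k\)-splitting of a multigraph \(H\) is obtained by replacing each vertex \(v\) with at most \(k\) copies and attaching every edge at \(v\) to one of these copies. We identify the edges of the two multigraphs. In the next lemma, the division into two parts follows the treatment of odd \(k\) in~\cite{AEH}, and the bipartite part is built as in~\cite{ZMZ}. Our lists are constant, so Theorem~\ref{thm:konig} can replace Galvin's theorem.

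\begin{lemma}\label{lem:split}
Let \(k=2r+1\ge3\) and \(\theta\ge5/4\). Let \(H\) be a multigraph with \(\Delta(H)\le d\) in which any three vertices span at most \(\theta d\) edges. Then \(H\) has a \(k\)-splitting \(M\) with
\[
 \chi'(M)\le p:=\left\lceil\frac{d}{2r+1/\theta}\right\rceil+4.
\]
\end{lemma}

\begin{proof}
Put \(\lambda=1/(1+2r\theta)\), so that \(p\ge\lambda\theta d+4\). Number the vertices of \(H\). Form the matrix whose \((i,j)\)-entry is \(\lambda\) times the number of edges between \(i\) and \(j\) if \(i<j\), and is \(0\) otherwise. Round it by Theorem~\ref{thm:baranyai}, and let \(H_1\) be a spanning submultigraph of \(H\) with the rounded multiplicities. The degree of each vertex in \(H_1\) differs by at most \(2\) from \(\lambda\) times its degree in \(H\). Any three vertices span at most \(\lambda\theta d+3\) edges of \(H_1\). Hence \(\chi'(H_1)\le p\) by Theorem~\ref{thm:goldberg}.

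The remaining edges form a multigraph \(H_2\) with
\(\Delta(H_2)\le(1-\lambda)d+2=2r\lambda\theta d+2\le2rp\).
Join a new vertex to all vertices of odd degree in \(H_2\), and orient each component along an Euler circuit. This gives an orientation of \(H_2\) with all indegrees and outdegrees at most \(rp\). Cut the out-edges of each vertex into at most \(r\) blocks of size at most \(p\), and do the same with its in-edges. Make each block a copy of the vertex. Every edge now joins an out-block to an in-block, so we obtain a bipartite multigraph of maximum degree at most \(p\). It is \(p\)-edge-colorable by Theorem~\ref{thm:konig}. Its disjoint union with \(H_1\) is the required \(k\)-splitting.
\end{proof}

Let \(M\) be a multigraph whose vertices are linearly ordered by \(\prec\). The \emph{class} \(X_\beta\) of a vertex \(\beta\) is the set of edges whose earlier end is \(\beta\), and classes are ordered like their vertices. Given a graph \(F\) with vertex set \(E(M)\), call two edges of \(M\) \emph{dependent} if they share an end or are adjacent in \(F\).

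\begin{lemma}\label{lem:repair}
For every \(D\) there is a \(K\) with the following property. Let \(M\) and \(F\) be as above, with \(\chi'(M)\le p\), and suppose that
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item \(F\) has an orientation with all outdegrees at most \(D\);
\item for each \(\beta\), at most \(D\) earlier classes contain an edge dependent with an edge of \(X_\beta\).
\end{enumerate}
Then the classes can be colored one at a time, in order and irrevocably, with colors from \([p+K]\), so that dependent edges receive different colors. This remains possible if, just before each class is colored, an adversary who knows the colors given so far forbids up to \(D\) colors for each of its edges.
\end{lemma}

\begin{proof}
We use the following observation twice.
\begin{quote}
(\(*\)) Take a set of edges and at least as many colors. Suppose that the excluded edge--color pairs form the union of two sets, one with at most \(u\) pairs for each edge and one with at most \(v\) pairs for each color. Then all but at most \(u+v\) of the edges can be given distinct colors without using an excluded pair.
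\end{quote}
Indeed, suppose that a maximal assignment misses \(s\) edges, and choose \(s\) unused colors. All \(s^2\) pairs between them are excluded, so \(s^2\le(u+v)s\).

Put \(a=2D+D^2\), \(b=(D+1)a\), \(f=a+(D+1)b\), and \(K=D+(D+1)f\). We maintain a partial proper edge-coloring \(\psi\) of \(M\) with colors in \([p]\). Initially it colors every edge, and it is never changed on a class that has been processed. Each edge that is uncolored in \(\psi\) is \emph{charged} to one of its ends.

Processing a class will increase the number of edges charged to a vertex \(\gamma\) by at most \(a\), and only if the class contains an edge at \(\gamma\). At most \(D+1\) classes contain an edge at \(\gamma\), as we see by applying (b) to the last of them. Hence at most \(b\) edges are charged to any vertex at any time.

We now process \(X_\beta\). For \(x\in X_\beta\) and \(\alpha\in[p]\), call \((x,\alpha)\) \emph{bad} if \(\alpha\) is forbidden for \(x\) or is the color of an \(F\)-neighbor of \(x\) in an earlier class. The adversary and the out-neighbors of \(x\) account for at most \(2D\) bad pairs for each \(x\). The edges of a class share an end, so each of the at most \(D\) earlier classes in (b) has at most one edge of color \(\alpha\). That edge has at most \(D\) out-neighbors. Thus the remaining bad pairs number at most \(D^2\) for each \(\alpha\).

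\emph{Step 1.} For each \(\gamma\succ\beta\), take the \(\psi\)-colored edges between \(\beta\) and \(\gamma\), and redistribute their colors among them by (\(*\)), excluding the bad pairs. At most \(a\) of them become uncolored. Charge these to \(\gamma\). The coloring \(\psi\) remains proper.

\emph{Step 2.} Let \(U\) be the set of edges of \(X_\beta\) charged to their later ends. The degree of \(\beta\) is at most \(p\), so at least \(|U|\) colors of \([p]\) are missing at \(\beta\). Exclude the bad pairs. Also exclude \((x,\alpha)\) if an edge of color \(\alpha\) in an earlier class is incident with the later end of \(x\). For fixed \(\alpha\), there are at most \(D\) such edges. Each has just one end after \(\beta\), and at most \(b\) edges of \(U\) are charged to that end. By (\(*\)), all but at most \(a+Db\) edges of \(U\) can receive distinct colors missing at \(\beta\). We give them these colors.

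Suppose that \(x=\beta\gamma\) has just received \(\alpha\) and that another edge \(x'\) at \(\gamma\) has color \(\alpha\). Then \(x'\) is not in an earlier class, by the exclusions. It is not in \(X_\beta\), because \(\alpha\) was missing at \(\beta\). Uncolor \(x'\), and charge it to \(\gamma\) in place of \(x\). After these changes \(\psi\) is proper, and the number of edges charged to a vertex has not increased in this step.

\emph{Step 3.} Make the \(\psi\)-colors on \(X_\beta\) final. None of them forms a bad pair with its edge. At most \(b+(a+Db)=f\) edges of \(X_\beta\) are uncolored in \(\psi\). Give them final colors from \([p+K]\setminus[p]\) greedily, leaving them uncolored in \(\psi\). By (b), each must avoid at most \(D\) forbidden colors and the colors of fewer than \((D+1)f\) dependent edges treated in this way. Thus a color is always available.

Dependent edges with final colors in \([p]\) differ because \(\psi\) is proper and bad pairs are avoided. Those with larger colors differ by Step~3.
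\end{proof}

\section{Frugal chromatic numbers for odd \(k\)}
We begin with two facts about planar graphs. Given a linear order of \(V(G)\), a vertex \(u\) is \emph{weakly \(\rho\)-reachable} from \(v\) if some path of length at most \(\rho\) from \(v\) to \(u\) contains no vertex earlier than \(u\).

\begin{theorem}[van den Heuvel et al.~\cite{HOQRS}]\label{thm:wcol}
For every \(\rho\), the vertices of a planar graph can be ordered so that at most \(\binom{\rho+2}{2}(2\rho+1)\) vertices are weakly \(\rho\)-reachable from any one vertex.
\end{theorem}

\begin{lemma}\label{lem:common}
Let \(s,t,z\) be distinct vertices of a planar graph \(G\), and let \(\rho\ge1\). Then \(s,t,z\) have at most two common neighbors. At most \(2\rho+1\) common neighbors of \(s\) and \(t\) lie within distance \(\rho\) of \(z\) in \(G-\{s,t\}\).
\end{lemma}

\begin{proof}
The first assertion holds because \(G\) contains no \(K_{3,3}\). For the second, embed \(G\) in the plane. The paths \(syt\), with \(y\) a common neighbor of \(s\) and \(t\), are cyclically ordered, and consecutive paths bound the regions into which they divide the plane. A path in \(G-\{s,t\}\) can leave a region only through one of the two common neighbors on its boundary. Hence the common neighbors reached from \(z\) in at most \(\rho\) steps lie in a cyclic interval of at most \(2\rho+1\) of them.
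\end{proof}

For the rest of this section, fix \(k=2r+1\ge3\) and put
\[
 h=\frac{3k-1}{2},\qquad \varepsilon=\frac1{20k^2},\qquad
 \theta=\frac32-\varepsilon,\qquad
 C=\left\lceil\frac{3\Delta-1}{3k-1}\right\rceil+1.
\]
Let \(G\) be a planar graph of maximum degree \(\Delta\), where \(\Delta\) is large in terms of \(k\). The constants in \(O(1)\) depend only on \(k\).

For a set \(T\) of three vertices, let \(N_2(T)\) be the set of vertices outside \(T\) with at least two neighbors in \(T\). Call \(T\) a \emph{heavy triple} if \(|N_2(T)|\ge\theta\Delta\). In that case, at most \(3\Delta-2\theta\Delta=2\varepsilon\Delta\) vertices outside \(T\) have exactly one neighbor in \(T\). Moreover, each vertex of \(T\) is nonadjacent to at least \((\frac12-\varepsilon)\Delta\) vertices of \(N_2(T)\), and these are common neighbors of the other two.

Distinct heavy triples \(T,T'\) are disjoint. Otherwise, take \(x\in T\cap T'\) and \(x'\in T'\setminus T\). By Lemma~\ref{lem:common}, at most four common neighbors of \(x\) and \(x'\) lie in \(N_2(T)\). So \(x\) and \(x'\) have at most \(2\varepsilon\Delta+6<(\frac12-\varepsilon)\Delta\) common neighbors, a contradiction.

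Partition \(V(G)\) into \emph{parts}, namely the heavy triples and the remaining single vertices. Write \(\bar x\) for the part containing \(x\). Let \(G^*\) be the graph on the parts in which two parts are adjacent if an edge of \(G\) joins them. In a walk in \(G^*\), we allow consecutive parts to coincide.

Order \(V(G)\) by Theorem~\ref{thm:wcol} with \(\rho=14\), and let \(w=3480\) be the resulting bound. Order the parts by their first vertices, and denote this order by \(\prec\). Let \(R(P)\) be the set of parts weakly \(4\)-reachable from \(P\) in \(G^*\). For a vertex \(x\), let \(\pi(x)\) be the first part \(P\) with \(x\in N[P]\). If \(T\) is a heavy triple, we say that \(y\in N_2(T)\) is \emph{near} a part \(Q\ne T\) if \(\bar y\) and \(Q\) are at distance at most \(3\) in \(G^*-T\).

\begin{lemma}\label{lem:parts}
\textup{(i)} Every part \(P\) has \(|R(P)|\le w\).

\noindent
\textup{(ii)} If \(x,y\in N[P]\) for some part \(P\), and \(\pi(y)\preceq\pi(x)\), then \(\pi(y)\in R(\pi(x))\).

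\noindent
\textup{(iii)} For a heavy triple \(T\) and a part \(Q\ne T\), at most \(69\) vertices of \(N_2(T)\) are near \(Q\).
\end{lemma}

\begin{proof}
Two vertices of a heavy triple have many common neighbors, and each has at most \(w\) earlier neighbors. We may therefore join them through a common neighbor that is later than both and avoids any three prescribed vertices. In this way, a path of length \(\ell\) in \(G^*\) lifts to a walk of length at most \(\ell+2(\ell+1)\) in \(G\) between any prescribed vertices of its end parts.

If \(Q\in R(P)\), such a lift shows that the first vertex of \(Q\) is weakly \(14\)-reachable from the first vertex of \(P\). This proves (i). For (ii), the walk \(\pi(x),\bar x,P,\bar y,\pi(y)\) contains no part earlier than \(\pi(y)\), by the definition of \(\pi\). For (iii), fix \(z\in Q\). Every vertex near \(Q\) is within distance \(11\) of \(z\) in \(G-T\). Lemma~\ref{lem:common} gives at most \(23\) such vertices for each of the three pairs in \(T\).
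\end{proof}

Let \(T=\{x_1,x_2,x_3\}\) be a heavy triple. Define \(Y_i(T)\) as the set of vertices \(y\in N_2(T)\) that are adjacent to both vertices of \(T\setminus\{x_i\}\) and satisfy the following conditions.
\begin{enumerate}[label=\textup{(Y\arabic*)},nosep]
\item The vertex \(y\) is not near any part earlier than \(T\).
\item No part \(P\ne T\) has both \(x_i\) and \(y\) in \(N[P]\).
\end{enumerate}
Taking \(P=\bar y\) in (Y2) shows that \(y\) is not adjacent to \(x_i\). Hence the three sets \(Y_i(T)\) are disjoint. Let \(Y(T)\) be their union. By (Y1), \(\pi(y)=T\) for every \(y\in Y(T)\), so different heavy triples have disjoint sets \(Y(T)\).

If \(y\) fails (Y1), take a shortest path in \(G^*-T\) from \(\bar y\) to a part \(Q\prec T\). Then \(y\) is near \(Q\), and adding \(T\) to the path shows that \(Q\in R(T)\). By Lemma~\ref{lem:parts}, at most \(69w\) vertices fail (Y1). If \(y\) fails (Y2), then it is within distance \(4\) of \(x_i\) in \(G-(T\setminus\{x_i\})\). By Lemma~\ref{lem:common}, this happens for at most nine vertices for each \(i\).

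Put \(Y(P)=\varnothing\) when \(P\) is a single vertex, and let \(S(P)=N[P]\setminus Y(P)\) for every part \(P\). For every heavy triple \(T\), we have shown that
\begin{equation}\label{eq:sizes}
 |N_2(T)\setminus Y(T)|=O(1),\qquad
 |S(T)|\le2\varepsilon\Delta+O(1),\qquad
 |Y_i(T)|\ge\left(\tfrac12-\varepsilon\right)\Delta-O(1).
\end{equation}

Let \(Y\) be the union of all sets \(Y(T)\), and let \(X=V(G)\setminus Y\). Two distinct vertices are \emph{close} if they lie in a common set \(S(P)\). A vertex \(y\in Y(T)\) does not lie in \(S(T)\). Thus, if \(y\) is close to \(x\notin T\), then \(y\) is near \(\bar x\). By Lemma~\ref{lem:parts}(iii),
\begin{equation}\label{eq:close}
 \text{each vertex outside \(T\) is close to at most \(69\) vertices of \(Y(T)\).}
\end{equation}

A partial coloring of \(V(G)\) with colors in \([C]\) is \emph{good} if the following hold for every part \(P\).
\begin{enumerate}[label=\textup{(G\arabic*)},nosep]
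\item No color appears more than \(k\) times on \(S(P)\).
\item If a colored vertex of \(S(P)\) lies in \(P\), has at least two neighbors in \(P\), or belongs to \(Y\), then no other vertex of \(S(P)\) has its color.
\end{enumerate}

\begin{lemma}\label{lem:triple}
Let \(T\) be a heavy triple. Let \(c\) be a good coloring of precisely the vertices \(x\notin Y(T)\) with \(\pi(x)\preceq T\). Then \(c\) extends to \(Y(T)\) so that it remains good and each vertex of \(T\) has no neighbor of its own color and at most \(k\) neighbors of any other color.
\end{lemma}

\begin{proof}
Write \(T=\{x_1,x_2,x_3\}\) and \(Y_i=Y_i(T)\). Throughout the proof, \(\{i,j,l\}=\{1,2,3\}\). All of \(S(T)\) is colored. By (G2), the colors \(c(x_1),c(x_2),c(x_3)\) are distinct and appear nowhere else on \(S(T)\). Let \(s_i(\alpha)\) be the number of neighbors of \(x_i\) of color \(\alpha\) in \(S(T)\). We first find nonnegative integers \(n_i(\alpha)\) such that, for all \(i\) and \(\alpha\),
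\begin{equation}\label{eq:pattern}
 \sum_{\alpha'\in[C]}n_i(\alpha')=|Y_i|,\qquad
 n_j(\alpha)+n_l(\alpha)+s_i(\alpha)\le k,\qquad
 n_j(c(x_i))=n_l(c(x_i))=0.
\end{equation}

Set \(n_i(c(x_i))=k-1\) if \(x_i\) has a neighbor in \(T\), and \(n_i(c(x_i))=k\) otherwise. If \(T\) spans \(e\) edges, then at most \(e+1\) of its vertices have a neighbor in \(T\). So these three numbers have sum at least \(3k-e-1\).

Let \(\alpha\) be one of the other \(C-3\) colors, and put \(s(\alpha)=s_1(\alpha)+s_2(\alpha)+s_3(\alpha)\). If some vertex of color \(\alpha\) in \(S(T)\) has at least two neighbors in \(T\), then \(s(\alpha)\le3\le k\) by (G2). Otherwise, \(s(\alpha)\le k\) by (G1). Therefore the numbers \(b_i=k-s_i(\alpha)\) satisfy \(b_i\le k\le b_j+b_l\). If their sum is odd, decrease a largest one by \(1\). The sum is now even, so by parity the three triangle inequalities still hold. Set \(n_i(\alpha)=(b_j+b_l-b_i)/2\). Then \(n_j(\alpha)+n_l(\alpha)=b_i\), and
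\[
 n_1(\alpha)+n_2(\alpha)+n_3(\alpha)
 =\left\lfloor\frac{3k-s(\alpha)}2\right\rfloor\ge h-\frac{s(\alpha)}2.
\]
If \(\alpha\) does not appear on \(S(T)\), we call it \emph{free}. In this case the three numbers are \(r,r,r+1\), and we may choose which of them is \(r+1\).

Let \(\sigma\) be the number of edges between \(T\) and \(S(T)\setminus T\). Summing the degrees in \(T\) gives \(2|Y(T)|+\sigma+2e\le3\Delta\). Hence
\begin{align*}
 \sum_{i,\alpha}n_i(\alpha)-|Y(T)|
 &\ge(C-3)h-\frac\sigma2+3k-e-1-\frac{3\Delta-\sigma-2e}{2}\\
 &=(C-1)h-\frac{3\Delta}2\ge-\frac12.
\end{align*}
The left side is an integer, so it is nonnegative.

Now replace the three numbers by \(r,r,r\) for every free color. By \eqref{eq:sizes} and the inequality \((2k+1)\varepsilon<1/(3k-1)\), we then have
\[
 \sum_\alpha n_i(\alpha)\le rC+k|S(T)|
 \le\left(\frac12-\frac1{3k-1}+2k\varepsilon\right)\Delta+O(1)<|Y_i|
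\]
for each \(i\). By the preceding count, the three shortfalls add up to at most the number of free colors. Each free color can supply one more unit to any one index \(i\). Thus we can make up the shortfalls exactly, and \eqref{eq:pattern} holds.

Color \(Y(T)\) so that \(n_i(\alpha)\) vertices of \(Y_i\) receive color \(\alpha\). By \eqref{eq:pattern}, the conditions at the vertices of \(T\) are satisfied. A \emph{clash} is a pair of close vertices of the same color, at least one of which is in \(Y(T)\). Choose the coloring with the fewest clashes. If there is none, the extension is good.

Every colored vertex \(x\) close to a vertex \(y\in Y(T)\) lies in \(N[T]\). To see this, suppose that \(x\notin N[T]\) and \(x,y\in S(P)\). Then \(\bar y,P,\bar x,\pi(x)\) is a walk in \(G^*-T\). So \(\pi(x)\succ T\) by (Y1), and \(x\) is uncolored.

Suppose that \(y\in Y_i\) belongs to a clash and has color \(\alpha\). By \eqref{eq:close}, at most \(|S(T)|+69\) colored vertices are close to \(y\). Their colors appear on at most \(k(|S(T)|+69)\) vertices of \(Y_i\).

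Next, at most \(4k\) vertices of \(N[T]\) have color \(\alpha\). If one of them lies in \(T\), then it is \(x_i\) by \eqref{eq:pattern}, and it is close to no vertex of \(Y_i\) by (Y2). Hence, by \eqref{eq:close}, at most \(276k\) vertices of \(Y_i\) are close to a vertex of color \(\alpha\).

By \eqref{eq:sizes}, \(k(|S(T)|+69)+276k<|Y_i|\). So some \(y'\in Y_i\) is close to no vertex of color \(\alpha\) and has a color that appears on no vertex close to \(y\). In particular, \(y'\ne y\), and \(y'\) is not close to \(y\). After we interchange the colors of \(y\) and \(y'\), neither belongs to a clash. This contradicts the choice of the coloring.
\end{proof}

\textbf{Proof of Theorem~\ref{thm:odd}.}
For the upper bound, we color \(X\) by Lemma~\ref{lem:repair} and insert the sets \(Y(T)\) along the way.

Define a multigraph \(H\) with edge set \(X\) as follows. The edge \(x\) joins the first two parts \(P\) with \(x\in N[P]\). If there is only one such part, then \(x\) joins it to a new vertex of degree one. New vertices are placed after all parts. The degree of a part \(P\) is at most \(|S(P)|\le\Delta+1\).

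Three singleton parts do not form a heavy triple, so they span at most \(\theta\Delta+3\) edges of \(H\). Any other three vertices of \(H\) include one of degree at most \(2\varepsilon\Delta+O(1)\), so they span at most \((1+2\varepsilon)\Delta+O(1)\le\theta\Delta\) edges. Lemma~\ref{lem:split}, with \(d=\Delta+3\), gives a \(k\)-splitting \(M\) of \(H\) with
\begin{equation}\label{eq:slack}
 \chi'(M)\le p=\frac{\Delta}{2r+1/\theta}+O(1),
 \qquad\text{whereas}\qquad C\ge\frac{\Delta}{2r+2/3}.
\end{equation}
Order \(V(M)\) according to the order of \(V(H)\), with the copies of each vertex consecutive. Then \(x\) lies in the class of a copy of \(\pi(x)\).

Call \(x\in X\cap N[P]\) a \emph{guest} of \(P\) if \(\bar x\preceq P\), or \(x\) has at least two neighbors in \(P\), or \(P\) is not an end of \(x\) in \(H\). Every part has \(O(1)\) guests. Indeed, those of the first kind have \(\bar x\in R(P)\), and the further guests of the second kind lie in \(N_2(P)\setminus Y(P)\). Any other guest \(x\) has both ends \(Q,Q'\) earlier than \(P\), and \(P\prec\bar x\). Then \(Q,Q'\in R(P)\), and \(x\) has a neighbor in each of \(P,Q,Q'\). By Lemma~\ref{lem:common}, there are at most \(54w^2\) such vertices.

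Let \(F\) be the graph on \(X\) that joins, for every part \(P\), each guest of \(P\) to all other vertices of \(X\cap N[P]\). To orient an edge of \(F\), fix a part \(P\) that gives rise to it. If its ends can be named so that \(x\) is a guest of \(P\) and \(P\preceq\bar y\), direct it from \(y\) to \(x\); here \(P\in R(\bar y)\). Otherwise, both ends lie in parts earlier than \(P\). Name them so that \(\bar x\preceq\bar y\), and again direct the edge from \(y\) to \(x\); here \(\bar x\in R(\bar y)\). Every out-neighbor of \(y\) is thus a guest or a member of a part in \(R(\bar y)\). So all outdegrees are \(O(1)\).

Dependent edges of \(M\) lie in a common set \(N[P]\). By Lemma~\ref{lem:parts}, condition (b) of Lemma~\ref{lem:repair} therefore holds with the bound \(kw\). Choose \(D=O(1)\) with \(D\ge69w\) so that (a) and (b) hold, and let \(K\) be given by that lemma. Since \(1/\theta>2/3\), it follows from \eqref{eq:slack} that \(p+K\le C\) for large \(\Delta\).

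Process the parts in order. At a part \(P\), first color the classes of its copies by Lemma~\ref{lem:repair}. For each \(x\) in these classes, forbid the colors of the already colored vertices of \(Y\) that are close to \(x\). Then, if \(P\) is a heavy triple, color \(Y(P)\) by Lemma~\ref{lem:triple}.

We check that this procedure is legitimate. Suppose that \(y\in Y(T)\) is already colored and is close to \(x\). Then \(T=\pi(y)\prec\pi(x)\), so \(x\notin T\), and \(T\in R(\pi(x))\) by Lemma~\ref{lem:parts}(ii). By \eqref{eq:close}, at most \(69w\le D\) colors are forbidden for \(x\).

The coloring also stays good throughout. Consider two vertices of \(S(P)\) with the same color. Neither belongs to \(Y\), by the forbidden colors and Lemma~\ref{lem:triple}. Neither is a guest of \(P\), because they are not adjacent in \(F\). This gives (G2). Both are therefore edges of \(H\) at \(P\), and they are attached to different copies of \(P\) in \(M\). This gives (G1). Thus Lemma~\ref{lem:triple} applies whenever it is needed.

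At the end, all vertices are colored from \([C]\). If \(\{v\}\) is a part, then \(S(\{v\})=N[\{v\}]\). By (G1) and (G2), \(v\) has no neighbor of its own color and at most \(k\) neighbors of any other color. Lemma~\ref{lem:triple} gives the same conclusion for the vertices of heavy triples. Hence \(\chi_k(G)\le C\).

For the lower bound we use Wegner's graph. Take vertices \(x_1,x_2,x_3\) and the edge \(x_1x_2\). Add \(\lceil\Delta/2\rceil-1\) vertices of degree two adjacent to \(x_1\) and \(x_2\). For each of the other two pairs, add \(\lfloor\Delta/2\rfloor\) such vertices. This planar graph has maximum degree \(\Delta\), and we have added \(\lfloor3\Delta/2\rfloor-1\) vertices.

Consider a \(k\)-frugal coloring \(c\) with \(t\) colors. Every color appears on at most \(\lfloor3k/2\rfloor=h\) added vertices, and each of \(c(x_1),c(x_2)\) appears on at most \(k-1\). If \(c(x_3)\) differs from both, it appears on at most \(k\), so there are at most \((t-3)h+3k-2=(t-1)h-1\) added vertices. Otherwise, \(c(x_3)\) appears on none, so there are at most \((t-2)h+k-1\le(t-1)h-1\). In both cases \((t-1)h\ge\lfloor3\Delta/2\rfloor\ge(3\Delta-1)/2\), and hence \(t\ge C\).\qed

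\section{Frugal chromatic numbers for even \(k\)}
In this section, \(k\in\{2,4\}\) and \(\Delta=kq\ge2500\). The conjectured bound is then \(q+2\). Put \(m=\lfloor(\Delta-6)/14\rfloor\) and \(n=4m\).

We construct a graph \(G\) from vertices \(w_1,w_2,w_3\) and \(x_0,x_1,\ldots,x_{2n+1}\) as follows.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item Add the edges \(e_j=x_{2j}x_{2j+1}\) for \(0\le j\le n\).
\item For each \(j\in[n]\), add a set \(Z_j\) of \(\Delta-3\) vertices of degree two adjacent to \(x_{2j-1}\) and \(x_{2j}\).
\item For each \(j\in[n]\) divisible by \(4\), add the edges \(w_1x_{2j-1}\), \(x_{2j-1}x_{2j}\), and \(x_{2j}w_2\). Call \(x_{2j-1}\) and \(x_{2j}\) \emph{light}.
\item Join every vertex \(x_i\) that is not light to both \(w_1\) and \(w_2\).
\item Add the edge \(w_1w_2\). For \(i=1,2\), add \(\Delta/2\) vertices of degree two adjacent to \(w_i\) and \(w_3\).
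\end{enumerate}

To draw \(G\) in the plane, place the vertices \(x_i\) in order on a horizontal line, with \(w_1\) above it and \(w_2\) below it. Draw \(Z_j\) in a thin region between \(x_{2j-1}\) and \(x_{2j}\). Draw \(w_1w_2\) to the left of \(x_0\), and draw \(w_3\) and its neighbors to the right of \(x_{2n+1}\). The vertices \(w_3,x_1,\ldots,x_{2n}\) have degree \(\Delta\), while \(w_1\) and \(w_2\) have degree \(\Delta/2+7m+3\le\Delta\). Thus \(G\) is planar and has maximum degree \(\Delta\).

Given a coloring of \(G\), we say that a color \emph{serves} \(j\in[n]\) if it appears on an end of \(e_{j-1}\) and on an end of \(e_j\). The \emph{weight} of a color is the number of edges joining \(\{w_1,w_2\}\) to vertices \(x_i\) of that color.

\begin{lemma}\label{lem:served}
In a \(k\)-frugal coloring \(c\) of \(G\) with colors in \([q+2]\), all but at most \(4k\) indices \(j\in[n]\) are served by some color.
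\end{lemma}

\begin{proof}
Fix \(j\in[n]\), and suppose that \(w_1,w_2,x_{2j-2},x_{2j-1},x_{2j},x_{2j+1}\) have six distinct colors. The vertices of \(Z_j\) avoid \(c(x_{2j-1})\) and \(c(x_{2j})\), and each of the other \(q\) colors appears at most \(k\) times on \(Z_j\). Each of \(w_1,w_2,x_{2j-2},x_{2j+1}\) is adjacent to \(x_{2j-1}\) or \(x_{2j}\), so its color appears at most \(k-1\) times on \(Z_j\). Hence \(|Z_j|\le kq-4=\Delta-4\), a contradiction.

Thus two of these six vertices have the same color. Since \(w_1w_2\), \(e_{j-1}\), and \(e_j\) are edges, either \(j\) is served, or an end of \(e_{j-1}\) or \(e_j\) has color \(c(w_1)\) or \(c(w_2)\). Every vertex \(x_i\) of color \(c(w_1)\) is adjacent to \(w_2\), so there are at most \(k\) of them. The same bound holds for \(c(w_2)\). Each such vertex is relevant to at most two indices, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:weight}
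In a proper coloring of \(G\), a color of weight at most \(k\) serves at most \(k/2-1\) indices.
\end{lemma}

\begin{proof}
A light vertex contributes \(1\) to the weight of its color, and every other vertex \(x_i\) contributes \(2\). Any three consecutive edges \(e_{j-1},e_j,e_{j+1}\) have at most two light ends in total, and if they have two, these are adjacent. So a color appears on at most one light end of these three edges.

It follows that a color serving one index has weight at least \(3\). A color serving two consecutive indices has weight at least \(5\). Two nonconsecutive indices involve four different edges \(e_j\), so a color serving both has weight at least \(6\). This proves the assertion for \(k=2\) and for \(k=4\).
\end{proof}

\textbf{Proof of Theorem~\ref{thm:even}.}
Suppose that \(G\) has a \(k\)-frugal coloring with colors in \([q+2]\). Let \(b(\alpha)\) be the number of neighbors of \(w_3\) of color \(\alpha\). Then \(b(\alpha)\le k\), and
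\[
 \sum_{\alpha\in[q+2]}\bigl(k-b(\alpha)\bigr)=k(q+2)-\Delta=2k.
\]
Hence \(b(\alpha)=k\) for all but at most \(2k\) colors. Every neighbor of \(w_3\) is adjacent to \(w_1\) or \(w_2\). By frugality at \(w_1\) and \(w_2\), the weight of \(\alpha\) is therefore at most \(2k-b(\alpha)\).

Thus all but at most \(2k\) colors have weight at most \(k\). Each exceptional color has weight at most \(2k\), so it appears on at most \(2k\) vertices \(x_i\) and serves at most \(2k\) indices. Lemmas~\ref{lem:served} and~\ref{lem:weight} now give
\[
 n\le\left(\frac k2-1\right)(q+2)+4k^2+4k\le\frac\Delta4+82.
\]
On the other hand, \(n=4m\ge(2\Delta-38)/7>\Delta/4+82\), since \(\Delta\ge2500\). This contradiction shows that \(\chi_k(G)\ge q+3=\lfloor(\Delta-1)/k\rfloor+4\).\qed

\end{document}
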